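# Equilibrium Design via Short Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *equilibrium design*, a principal with a limited budget subsidises the players of a concurrent mean-payoff game, so that a temporal logic specification holds on some Nash equilibrium (weak implementation) or on all of them (strong implementation). Gutierrez, Najib, Perelli and Wooldridge classified both problems as PSPACE-complete for LTL specifications, and as NP-complete and $\Sigma_2^P$-complete, respectively, for GR(1) specifications. We give a short and elementary proof of this classification. All four upper bounds rest on one fact: a cycle of non-negative weight can be rebuilt from a few short cycles. Both GR(1) lower bounds come from one turn-based game. The proof solves no zero-sum games or linear programs, and needs no quantitative extension of LTL.

## 1 Introduction

When the components of a concurrent system are self-interested, the behaviours to expect are the Nash equilibria of the game they play. If these are unsatisfactory, a principal may try to change them by paying players for visits to chosen states. Gutierrez, Najib, Perelli and Wooldridge [9, 10] introduced this problem for mean-payoff games with finite-memory strategies. Their main result is the classification in Table 1.

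The argument in [9] draws on several bodies of theory. Equilibria are described through optimal strategies in zero-sum mean-payoff games [22]. LTL specifications are passed to the model checker for the quantitative logic $\mathrm{LTL}^{\mathrm{Lim}}$ [2], while GR(1) specifications and their negations are encoded in three kinds of linear program. NP-hardness is imported from [19], and $\Sigma_2^P$-hardness has a reduction of its own.

We replace these by three statements, each with a short direct proof. The first reads memoryless punishments off the equilibrium itself, so that equilibrium outcomes become lassos whose loops have non-negative weight. The second compresses such a loop. Applied to the arena it gives an NP certificate, and applied to the product with a Büchi automaton it gives a PSPACE algorithm. The third analyses a game that yields $\Sigma_2^P$-hardness and, at budget zero, NP-hardness. The techniques have precedents, which we credit in Section 6. We do not treat the optimisation and uniqueness variants also studied in [9].

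| | LTL Spec. | GR(1) Spec. |
|---|---|---|
| Weak Implementation | PSPACE-complete (Thm. 5) | NP-complete (Thm. 7) |
| Strong Implementation | PSPACE-complete (Cor. 9) | $\Sigma_2^P$-complete (Thm. 10) |

*Table 1. The classification of [9], and where it is proved here.*

## 2 Preliminaries

**Linear Temporal Logic.** We use LTL over a set $\mathrm{AP}$ of propositions, with its usual semantics, and rely on two classical facts.

- Every formula $\varphi$ has a nondeterministic Büchi automaton $B_\varphi$ accepting exactly its models. The states of $B_\varphi$ are bit strings of polynomial length, and its initial states, accepting states and transitions are recognisable in polynomial time [20].
- It is PSPACE-complete to decide whether some path from the initial state of a finite Kripke structure satisfies $\varphi$. If some path does, then an ultimately periodic one does [16].

**General Reactivity of rank 1.** A GR(1) formula has the shape $\bigwedge_l \mathbf{GF}\psi_l \to \bigwedge_r \mathbf{GF}\theta_r$, with all $\psi_l,\theta_r$ propositional. We abbreviate $\mathbf{GF}\top\to\mathbf{GF}\theta$ to $\mathbf{GF}\theta$. Whether a path satisfies such a formula depends only on the states it visits infinitely often.

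**Mean-Payoff.** Graphs are finite and directed, with weights on vertices and possibly parallel edges. The weight of a finite walk is the sum of the weights of its vertices, the last one excluded. The mean payoff of an infinite walk is the $\liminf$ of weight divided by length over its prefixes.

A *cycle* is a non-empty closed walk. It may repeat vertices, and is *simple* if it does not. A *lasso* is an infinite walk $\alpha\gamma^\omega$, and its mean payoff is the mean weight of its *loop* $\gamma$. Deleting simple cycles reduces any finite walk to one of bounded length. Hence:

> $(*)$ The mean payoff of a walk from $s$ is at most the largest mean weight of a simple cycle reachable from $s$.

This largest mean is computable in polynomial time [13].

**Arenas.** An arena has finite non-empty sets $\mathrm N$ of players and $\mathrm{St}$ of states, an initial state $s_0$, and a labelling $\lambda:\mathrm{St}\to2^{\mathrm{AP}}$. At state $s$, player $i$ has a finite non-empty set $\mathrm{Ac}_i(s)$ of available actions. A *step* at $s$ is a pair $(s,\vec a)$, where the *decision* $\vec a$ lists an available action for each player. It leads to a state $\mathsf{tr}(s,\vec a)$. We view the arena as a graph whose edges are the steps. A *game* $\mathcal G$ adds weights $w_i:\mathrm{St}\to\mathbb Z$, and $\mathsf{pay}_i(\pi)$ is the mean payoff of a path $\pi$ under $w_i$.

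Numbers are written in binary, and $\mathsf{tr}$ is listed for available decisions only. In particular, a *turn-based* game, where each state has an *owner* who alone picks the successor, has size polynomial in its weighted graph and number of players. Our upper bounds need only that $\mathsf{tr}$ can be evaluated in polynomial time.

**Nash equilibrium.** As in [9], a strategy is a deterministic finite-state machine that reads the decisions played so far and outputs an available action. Such a machine can keep track of the current state. The outcome $\pi(\vec\sigma)$ of a strategy profile $\vec\sigma$ is a lasso from $s_0$. The profile is a *Nash equilibrium* if $\mathsf{pay}_i(\pi(\vec\sigma_{-i},\sigma_i'))\le\mathsf{pay}_i(\pi(\vec\sigma))$ for all players $i$ and strategies $\sigma'_i$. It *satisfies* $\varphi$ if its outcome does.

## 3 From Equilibrium Design to Equilibrium Checking

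The principal acts on a game by adding to its weights.

**Definition 1.** A *subsidy scheme* $\kappa$ consists of maps $\kappa_i:\mathrm{St}\to\mathbb N$, one for each player. It is *admissible* for a budget $\beta\in\mathbb N$ if $\sum_{i,s}\kappa_i(s)\le\beta$. The game $(\mathcal G,\kappa)$ has weights $w_i+\kappa_i$. Player $i$ is *subsidised* if $\kappa_i$ is not identically zero.

An admissible scheme has polynomial size, so an algorithm can guess it. What remains is the problem known as E-Nash: given a game and a formula, does some Nash equilibrium satisfy the formula? Weak implementation will need one such query, and strong implementation two.

## 4 Equilibrium Design: Weak Implementation

**Definition 2** (Weak Implementation). Given $\mathcal G$, $\varphi$ and $\beta$: is there an admissible $\kappa$ such that some Nash equilibrium of $(\mathcal G,\kappa)$ satisfies $\varphi$?

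We begin by describing equilibrium outcomes. For a step $e=(s,\vec a)$, let
$$\mathrm{Dev}_i(e)=\{\mathsf{tr}(s,(\vec a_{-i},b)) : b\in \mathrm{Ac}_i(s)\}.$$
A *threat* against $i$ is a map $f_i$ that selects a step $f_i(s)$ at each state $s$. Its graph has an edge $s\to t$ for each $t\in\mathrm{Dev}_i(f_i(s))$. Let $v_i(s)$ be the largest $w_i$-mean of a simple cycle reachable from $s$ in this graph. Threats are not required to be optimal.

A *contract* $c$ consists of a threat $f_i$ and a number $z_i\in v_i(\mathrm{St})$ for each player $i$. The graph $\mathcal G[c]$ has vertex set $\mathrm{St}$, and keeps the steps $e$ such that
$$v_i(t)\le z_i\qquad\text{for all } i\in\mathrm N \text{ and } t\in\mathrm{Dev}_i(e).$$
Its states carry the vector weights $w(s)=|\mathrm{St}|!\cdot(w_i(s)-z_i)_{i\in\mathrm N}$. These are integral, since each $z_i$ has denominator at most $|\mathrm{St}|$, and they have polynomially many bits.

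Call a cycle *non-negative* if its weight is at least $0$ in every coordinate, and a lasso non-negative if its loop is. Thus a lasso $\pi$ is non-negative exactly when $\mathsf{pay}_i(\pi)\ge z_i$ for all $i$.

**Theorem 3.** *A path from $s_0$ is the outcome of a Nash equilibrium of $\mathcal G$ if and only if it is a non-negative lasso of $\mathcal G[c]$ for some contract $c$.*

The loop of such a lasso may be very long, but it can be compressed.

**Proposition 4.** *Consider a graph with $n$ vertices and weights in $\{-W,\dots,W\}^d$, where $d,W\ge1$. Put $M=(dn^2W)^d$ and $L=(d+1)n^2M$. For a vertex $u$ and a set $U$ of vertices, the following are equivalent.*

1. *Some non-negative cycle from $u$ has vertex set $U$.*
2. *There are cycles $C_0,\dots,C_r$ within $U$, with $r\le d$ and each of length at most $n^2$, and integers $1\le m_0,\dots,m_r\le M$, such that $C_0$ starts at $u$ and visits all of $U$, and $\sum_j m_j\,w(C_j)\ge0$.*
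3. *Some non-negative cycle from $u$ has vertex set $U$ and length at most $L$.*

Both statements are proved in Appendix A. By Theorem 3, the following procedure solves E-Nash:

1. Guess a contract $c$, computing the values $v_i$ from its threats.
2. Check whether $\mathcal G[c]$ has a non-negative lasso from $s_0$ that satisfies $\varphi$.

Step 1 takes nondeterministic polynomial time. Afterwards, we can test in polynomial time whether a given edge belongs to $\mathcal G[c]$. Only Step 2 depends on the specification language.

**Theorem 5.** *With LTL specifications, E-Nash is in PSPACE and Weak Implementation is PSPACE-complete.*

*Proof.* Form the product of $\mathcal G[c]$ and $B_\varphi$. It has an edge $(s,q)\to(t,q')$ for each edge $s\to t$ of $\mathcal G[c]$ and each transition from $q$ to $q'$ on $\lambda(s)$. The vertex $(s,q)$ has weight $w(s)$. It is accepting if $q$ is, and initial if $s=s_0$ and $q$ is initial.

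Step 2 succeeds if and only if some accepting vertex, reachable from an initial one, lies on a non-negative cycle. Indeed, reaching and repeating such a cycle projects to a suitable lasso. Conversely, take an accepting run on a suitable lasso $\alpha\gamma^\omega$. It is in the same accepting state at two positions beyond $\alpha$ that are congruent modulo $|\gamma|$. Between them lies a cycle of the product whose weight is a positive multiple of $w(\gamma)$.

By Proposition 4 with $d=|\mathrm N|$, the cycle can be taken of length at most $L$. Here $d$, $\log n$ and $\log W$ are polynomial in the input, and hence so is $\log L$. Guess a walk to an accepting vertex and then the cycle, one edge at a time. It suffices to store two vertices, a length counter, and $d$ running sums of absolute value at most $LW$. By Savitch's theorem, E-Nash is in PSPACE. Guessing $\kappa$ first gives the same bound for Weak Implementation.

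For hardness, view a Kripke structure as a one-player game with zero weights, and set $\beta=0$. Every strategy is an equilibrium, so the equilibrium outcomes are all the lassos from $s_0$. The instance is therefore positive exactly when some path satisfies $\varphi$. ∎

**Case with GR(1) specifications.** Here the upper bound will use item 2 of Proposition 4 as a certificate. For the lower bound we build a game that is used again in Section 5.

Let $\chi$ be a CNF formula over $x_1,\dots,x_n,y_1,\dots,y_m$, with at least one clause and no empty clause. The players of the turn-based game $\mathcal G_\chi$ are the $2(n+m)$ literals and an extra player $0$.

The *ring* of a CNF formula $K_1\wedge\dots\wedge K_k$ has a state $(j,\ell)$, owned by $\ell$, for each literal $\ell$ of each clause $K_j$. Edges lead from every state of a clause to every state of the next, where $K_1$ follows $K_k$. So each cycle in a ring meets every clause, and any choice of one literal per clause forms a cycle. The arena of $\mathcal G_\chi$ consists of:

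- $n+1$ disjoint rings: that of $\chi$, and for each $i\le n$ the two-state *small ring* of $x_i\wedge\neg x_i$;
- the initial state $s_0$, owned by $0$, with an edge to every ring state;
- an absorbing state $\mathsf{sink}$, owned by $0$, with an edge from every ring state. It is the only state labelled with the proposition $\mathsf{sink}$.

Each $y$-literal has weight $-1$ at the states owned by its complement. Player $0$ has weight $-n$ at the sink. All other weights are $0$, and the budget is $\beta=n$.

The *owners* of a ring cycle are the owners of its states. The cycle is *consistent* if they include no complementary pair of $y$-literals. For a set $X$ of $x$-literals, let $\kappa_X$ be the scheme that pays each member of $X$ one unit at the sink, and pays nothing else.

**Proposition 6.**

*(a) If $\kappa$ is admissible and some consistent ring cycle has no subsidised owner, then some Nash equilibrium of $(\mathcal G_\chi,\kappa)$ avoids the sink.*

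*(b) The game $(\mathcal G_\chi,\kappa_X)$ has a Nash equilibrium. If one of its equilibria avoids the sink, then the loop of that outcome is a consistent ring cycle with no owner in $X$.*

*Proof.* (a) Let the players go from $s_0$ straight to the cycle and repeat it forever. After any departure from this path, every literal moves to the sink on its turn. The owners of the cycle receive $0$, and have no positive weight anywhere. The other literals never move. Player $0$ receives at least $0$, whereas departing from the path takes it to the sink, with payoff $-n+\kappa_0(\mathsf{sink})\le0$.

(b) Let every literal always move to the sink. Each literal then receives its largest weight, and player $0$ cannot avoid the sink, so this gives an equilibrium.

Now take an equilibrium that avoids the sink. Its loop is a ring cycle, and each owner of the loop could move to the sink instead. An owner in $X$ would thereby raise its payoff from $0$ to $1$. A $y$-literal whose complement is also an owner would raise a negative payoff to $0$. So there are no owners of either kind. ∎

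**Theorem 7.** *E-Nash is in NP for GR(1) formulae and for their negations. Weak Implementation with GR(1) specifications is NP-complete.*

*Proof.* For Step 2, guess a state $u$, a set $U$, a walk of length less than $|\mathrm{St}|$ from $s_0$ to $u$ in $\mathcal G[c]$, and the data in item 2 of Proposition 4 for $\mathcal G[c]$. All of this has polynomial size and can be checked in polynomial time. Accept if the formula holds when $U$ is the set of states visited infinitely often. This is correct by the equivalence of items 1 and 2. Guessing $\kappa$ as well puts Weak Implementation in NP.

For hardness, take a SAT instance $\chi$ and regard all its variables as $y$-variables. Then $\beta=n=0$, and the only admissible scheme is $\kappa_\varnothing$. By Proposition 6, some equilibrium satisfies $\mathbf{GF}\neg\mathsf{sink}$ if and only if the ring of $\chi$ has a consistent cycle, that is, if and only if $\chi$ is satisfiable. ∎

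## 5 Equilibrium Design: Strong Implementation

A principal who cannot select the equilibrium needs all of them to be acceptable.

**Definition 8** (Strong Implementation). Given $\mathcal G$, $\varphi$ and $\beta$: is there an admissible $\kappa$ such that $(\mathcal G,\kappa)$ has a Nash equilibrium, and all of its Nash equilibria satisfy $\varphi$?

The definition translates into the following procedure:

1. Guess an admissible $\kappa$.
2. Accept if E-Nash on $(\mathcal G,\kappa)$ answers "yes" for $\top$ and "no" for $\neg\varphi$.

**Corollary 9.** *Strong Implementation with LTL specifications is PSPACE-complete.*

*Proof.* Membership follows from the procedure and Theorem 5. On the one-player instances in the proof of that theorem, the answer is positive exactly when no path satisfies $\neg\varphi$. This gives hardness, since PSPACE is closed under complement. ∎

**Case with GR(1) specifications.** We use the following $\Sigma_2^P$-complete form of $\mathrm{QSAT}_2$ [17]: given a CNF formula $\chi(\mathbf x,\mathbf y)$, is there an assignment $\xi$ to $\mathbf x$ for which $\chi(\xi,\mathbf y)$ is unsatisfiable?

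**Theorem 10.** *Strong Implementation with GR(1) specifications is $\Sigma_2^P$-complete.*

*Proof.* By Theorem 7, with $\top$ written as $\mathbf{GF}\top$, the procedure runs in nondeterministic polynomial time with two NP queries. For hardness, we show that $\mathbf{GF}\,\mathsf{sink}$ is strongly implementable in $\mathcal G_\chi$ with budget $n$ if and only if $\chi$ is a positive instance of $\mathrm{QSAT}_2$.

Suppose that $\chi(\xi,\mathbf y)$ is unsatisfiable, and let $X$ consist of the $n$ literals that $\xi$ makes false. The scheme $\kappa_X$ is admissible, and by Proposition 6(b) an equilibrium exists. If some equilibrium avoided the sink, its loop would be a consistent ring cycle with no owner in $X$. Every cycle of a small ring has an owner in $X$, so this loop would lie in the ring of $\chi$. Its owners would meet every clause, and would consist of $x$-literals true under $\xi$ and of non-contradictory $y$-literals. Then $\chi(\xi,\mathbf y)$ would be satisfiable. Hence every equilibrium reaches the sink.

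Conversely, suppose that $\kappa$ is admissible and every equilibrium of $(\mathcal G_\chi,\kappa)$ reaches the sink. Proposition 6(a), applied to the small rings, shows that each pair $\{x_i,\neg x_i\}$ contains a subsidised player. Subsidies are integers and total at most $n$. So exactly one player of each pair is subsidised, and nobody else is. Let $\xi$ make the subsidised literals false. If $\xi$ extended to a model of $\chi$, choosing a true literal in each clause would give a consistent cycle with no subsidised owner. By Proposition 6(a), some equilibrium would then avoid the sink. Hence $\chi(\xi,\mathbf y)$ is unsatisfiable. ∎

## 6 Conclusions & Related and Future Work

**Threats vs. punishment values – connections with zero-sum games.** Theorem 3 is a variant of the characterisation by Ummels and Wojtczak [19], which underlies [9, 10] and the E-Nash algorithms of [11]. That characterisation uses optimal punishments. A nondeterministic algorithm needs only adequate ones, and the equilibrium already contains them. We extract them by a potential argument familiar from energy games [3, 5].

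**Lassos vs. arbitrary paths – connections with counter systems.** Splitting a walk into a short skeleton and simple cycles, and then bounding the multiplicities by linear algebra, goes back to Rackoff's work on vector addition systems [15]; see also [1]. Proposition 4 is an easy case of this method, because the skeleton may itself be repeated, so rational solutions suffice. Linear programming approaches to such cycles appear in [14, 21], and lassos with strict payoff thresholds are treated in [8].

Working with cycles also respects finite memory, which a search over arbitrary paths does not. For example, let one player move freely between a state of weight $1$ and a state $t$ of weight $0$. Visiting $t$ only at times $2^k$ earns the optimal payoff $1$ and satisfies $\mathbf{GF}t$. No lasso does both, so no equilibrium satisfies $\mathbf{GF}t$.

**Design vs. verification – connections with earlier lower bounds.** A ring of clauses from which players may leave for a sink is due to Ummels [18], and has been used for mean-payoff games in [4, 19]. We add the small rings and the budget argument, which force a successful subsidy scheme to encode an assignment. The specification is fixed, and the number of players grows with the formula. The $\Sigma_2^P$ reduction in [9] has two players, but it lets a subsidy lower a weight, which Definition 1 does not permit. We make no hardness claim for GR(1) with a bounded number of players.

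**Future work: richer incentives and solution concepts.** It would be interesting to know whether equally short arguments apply to the social welfare constraints of [10], to incentives with memory [12], or to cooperative solution concepts [7] and robust equilibria [6].

## A Proofs

### Proof of Theorem 3

($\Leftarrow$) Let $\pi$ be a non-negative lasso of $\mathcal G[c]$. The players follow $\pi$ until some action differs from the prescribed one. From then on they all play according to $f_i$, where $i$ is the least player whose action differed. This needs finite memory: either a position in the lasso, or $i$ and the current state.

If player $i$ alone departs from $\pi$, first doing so at a step $e$, then play continues in the graph of $f_i$ from some $t\in\mathrm{Dev}_i(e)$. By $(*)$, its payoff is at most $v_i(t)\le z_i\le\mathsf{pay}_i(\pi)$. So the profile is an equilibrium.

($\Rightarrow$) Let $\vec\sigma$ be an equilibrium with outcome $\pi$. Fix a player $i$ and put $p=\mathsf{pay}_i(\pi)$. A *configuration* $g$ consists of a state $s$ and an internal state of each machine in $\vec\sigma$. It prescribes a step $e(g)=(s,\vec a)$. Give $g$ the weight $w_i(s)-p$. For each $b\in\mathrm{Ac}_i(s)$, draw an edge from $g$ to the configuration obtained when $(\vec a_{-i},b)$ is played. The states of the successors of $g$ are then exactly those in $\mathrm{Dev}_i(e(g))$. Let $H$ be the finite graph of configurations reachable from the initial one.

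No cycle of $H$ has positive weight. Otherwise player $i$ could reach it and repeat it, using finite memory, and earn more than $p$. Hence the finite walks from $g$, including the empty one, have a maximum weight $h(g)$. If $g$ has state $s$, then
$$h(g)\ \ge\ w_i(s)-p+h(g')\qquad\text{for every successor } g' \text{ of } g.$$

Let $R$ be the set of states occurring in $H$. For $s\in R$, let $g_s$ minimise $h$ among the configurations of $H$ with state $s$, and set $f_i(s)=e(g_s)$. Define $f_i$ arbitrarily outside $R$. Consider an edge $s\to t$ of the graph of $f_i$ with $s\in R$. Some successor of $g_s$ has state $t$. So $t\in R$ and, by the choice of $g_t$,
$$h(g_s)\ \ge\ w_i(s)-p+h(g_t).$$
Thus every cycle reachable from $R$ lies in $R$, and summing these inequalities around it shows that its $w_i$-mean is at most $p$. That is, $v_i\le p$ on $R$.

Each step $e$ of $\pi$ equals $e(g)$ for some $g$ in $H$, so $\mathrm{Dev}_i(e)\subseteq R$. Let $z_i$ be the largest value of $v_i$ on these sets. Then $z_i\le p$. Doing this for every player gives a contract $c$ for which $\pi$ is a non-negative lasso of $\mathcal G[c]$. ∎

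### Proof of Proposition 4

(1 $\Rightarrow$ 2) Let $C$ be the given cycle. Cut it at the first visit to each vertex. This gives at most $n$ non-empty pieces, and each vertex of $U$ begins one of them. While a piece has more than $n$ edges, delete a simple cycle from it. The piece keeps its endpoints and stays non-empty. What remains of $C$ is therefore a cycle $C_0$ from $u$, with vertex set $U$ and length at most $n^2$. If $w(C_0)=0$, take $r=0$ and $m_0=1$.

Otherwise, let $D_1,\dots,D_k$ be the deleted cycles and $\mathbf e_1,\dots,\mathbf e_d$ the unit vectors. Since $w(C)\ge0$, the identity
$$-w(C_0)=\sum_{j=1}^k w(D_j)+\sum_{i=1}^d w(C)_i\,(-\mathbf e_i)$$
expresses $-w(C_0)$ as a non-negative combination of the vectors $w(D_j)$ and $-\mathbf e_i$. By Carathéodory's theorem for cones, it is also a positive combination of linearly independent vectors among these, hence of at most $d$ of them.

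Apply Cramer's rule to a non-singular square subsystem. It writes the coefficients as fractions with a common denominator $m_0$. The numerators and $m_0$ are absolute values of non-zero integer determinants, of order at most $d$ and with entries bounded by $n^2W$. So they lie between $1$ and $d!\,(n^2W)^d\le M$. Let $C_1,\dots,C_r$ be the deleted cycles used in the combination, and $m_1,\dots,m_r$ their numerators. Multiplying through by $m_0$ shows that $\sum_{j=0}^r m_jw(C_j)$ is a non-negative combination of unit vectors, as required.

(2 $\Rightarrow$ 3) Go round $C_0$ exactly $m_0$ times. For each $j\ge1$, insert $m_j$ copies of $C_j$ at one visit to its starting vertex. The resulting cycle has vertex set $U$, weight $\sum_j m_jw(C_j)\ge0$, and length at most $L$.

(3 $\Rightarrow$ 1) This is immediate. ∎
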